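\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\usepackage[margin=1in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Reproducible Bagged Posteriors: A Sharp Model-Free Threshold for the Bootstrap Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Bayesian model is wrong, credible intervals computed from two independent data sets can contradict each other. In regular models, averaging the posterior over bootstrap resamples prevents this, in the sense of the overlap criterion of Huggins and Miller. We determine when it does so in general. With $n$ observations and resamples of size $cn$, the criterion holds at all sufficiently high credible levels, for every model, prior, scalar functional and data distribution, if $c<\log 2$. This is false if $c>\log 2$, and the default choice $c=1$ can fail already at the $95\%$ level. Below the threshold, the worst-case probability that two intervals of level $1-\alpha$ are disjoint is $\alpha^{(\log 2)/c+o(1)}$. The guarantee uses only exchangeability and needs a sample size that is logarithmic in $1/\alpha$, whatever the dimension. We also obtain model-free bounds for model selection and for credible balls in metric spaces.
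\end{abstract}

\section{Introduction}\label{sec:intro}

A Bayesian analysis combines a likelihood $f_\theta$ and a prior $\pi$ into the posterior
$$
\Pi(\mathrm{d}\theta\mid x_1,\dots,x_n)\propto \pi(\mathrm{d}\theta)\prod_{i=1}^n f_\theta(x_i),
$$
and typically reports a credible interval for some quantity of interest. If the model is misspecified, the interval need not have its nominal coverage \citep{kleijn}, and it may be unclear what it should cover. One can still ask that a repetition of the study should not produce a contradictory answer.

\citet{hm24} made this requirement precise. Independent confidence sets of levels $1-\alpha$ and $1-\alpha'$ for a common target intersect with probability at least $(1-\alpha)(1-\alpha')$. They proposed to demand the same of credible sets, and showed that ordinary posteriors can fall far short. Their remedy is BayesBag, which applies bagging \citep{breiman} to the posterior \citep{waddell,douady,buhlmann}. They studied the criterion for linear functionals in Gaussian location models, regular parametric models and linear regression, and recommended resamples of the same size as the data as a default. Their arguments rest on exact or asymptotic normality. To our knowledge, it has remained open whether bagging delivers the criterion without such structure, for instance in mixture models, trees, neural networks or nonparametric models. These are also the settings in which coverage is hardest to check.

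We show in Section \ref{sec:failure} that the default does not deliver it. In a textbook model for the endpoint of a distribution, two bagged $95\%$ intervals are disjoint with limiting probability at least $12.5\%$, whereas the criterion allows $9.75\%$. The ratio between the two probabilities is unbounded as the credible level increases.

A smaller resample repairs this in all models at once. Suppose that the resample size is $cn$. If $c<\log2\approx0.693$, the criterion holds at all sufficiently high levels, with no assumption on the model, the prior or the distribution of an observation. No $c>\log 2$ has this property. We also find the exact exponent of the worst-case failure probability below the threshold, and give bounds with explicit constants.

Earlier work provides related guarantees of a different kind. \citet{soloff} and \citet{barbersamworth} show that averaging stabilizes arbitrary algorithms against perturbations of a given data set, whereas here the entire data set is replaced. Subsampling and the $m$-out-of-$n$ bootstrap \citep{politis,bgz} use resamples of size $o(n)$ and require a limit law. The intervals of \citet{hartigan} and \citet{hulc} require symmetry or control of the median bias. Closest in method are the complementary half-samples of \citet{shah}, and the counting of pairs by which \citet{jackknife} analyze the jackknife+. Our proofs count pairs of random splits of the pooled data. The exact exponent also uses the link between hypercontractivity and contraction of relative entropy found by \citet{ahlswede}.

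Section \ref{sec:setting} states the criterion and gives the counterexample. Section \ref{sec:main} contains the positive results for intervals, and Section \ref{sec:examples} treats model selection and credible balls. Section \ref{sec:discussion} describes the limits of the results. The proofs are in Appendix \ref{app}.

\section{Setting and Preliminary Results}\label{sec:setting}

\subsection{Bagged Posteriors and the Overlap Criterion}

Let $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$ be data sets with values in a measurable space $\mathcal{X}$. Our only assumption is that the pooled sequence $Z=(X,Y)$ is exchangeable. The main case is that of $2n$ independent and identically distributed (i.i.d.)\ observations.

Fix a resample size $M\ge1$, and let $\Pi$ be any Markov kernel from $\mathcal{X}^M$ to a parameter space $\Theta$. It may be an exact posterior, an approximate or generalized posterior, or a point mass at an estimate, and it may depend on $n$. With $[n]:=\{1,\dots,n\}$, the bagged posterior is
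$$
\Pi^*_X:=\frac{1}{n^M}\sum_{i\in[n]^M}\Pi(\cdot\mid X_{i_1},\dots,X_{i_M}).
$$
Until Section \ref{sec:examples} we take $\Theta=\mathbb{R}$. This covers any real functional of a larger parameter, since $\Pi$ can be taken to be its marginal posterior. For $\alpha\in(0,1)$, the equal-tailed interval is $I_\alpha(X):=[l_\alpha(X),u_\alpha(X)]$, where
$$
l_\alpha(X):=\sup\{t:\Pi^*_X(\theta<t)\le\alpha/2\},\qquad
u_\alpha(X):=\inf\{t:\Pi^*_X(\theta>t)\le\alpha/2\}.
$$
This is the smallest closed interval that leaves mass at most $\alpha/2$ on each side, so our upper bounds apply to every other such interval. Write
$$
p(\alpha,\alpha'):=\Pr\{I_\alpha(X)\cap I_{\alpha'}(Y)=\emptyset\}.
$$
The overlap criterion of \citet{hm24} is
\begin{equation}\label{eq:criterion}
p(\alpha,\alpha')\le \alpha+\alpha'-\alpha\alpha'.
\end{equation}
To describe the worst case, take $M=\lfloor cn\rfloor$ and set
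$$
\Delta_c(\alpha):=\limsup_{n\to\infty}\ \sup\ p(\alpha,\alpha),
$$
where the supremum is over all sample spaces, all i.i.d.\ data distributions and all kernels.

\subsection{Failure of the Default Bootstrap Size}\label{sec:failure}

The counterexample uses the sample maximum, a classical case of bootstrap inconsistency \citep{bickel}. Take the model $\mathrm{Unif}(0,\theta)$ with prior density proportional to $1/\theta$. The posterior is given by
\begin{equation}\label{eq:uniform}
\Pi(\theta>t\mid x_1,\dots,x_M)=\Big(\frac{\max_i x_i}{t}\Big)^{M},\qquad t\ge\max_i x_i .
\end{equation}

\begin{theorem}\label{thm:lower}
Let $\Pi$ be given by \eqref{eq:uniform}, and let the observations be i.i.d.\ standard exponential. Fix $c>0$ and $\alpha\in(0,1)$, and put $M=\lfloor cn\rfloor$ and $j=1+\lfloor c^{-1}\log(2/\alpha)\rfloor$. Then
$$
\liminf_{n\to\infty}p(\alpha,\alpha)\ \ge\ 2^{1-j}\ \ge\ (\alpha/2)^{(\log 2)/c}.
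$$
\end{theorem}

The bound compares two rates. A resample misses the $j$ largest observations with probability about $e^{-cj}$, and this fixes the lower end of the interval. The $j$ largest pooled observations all fall in a given data set with probability about $2^{-j}$. If $c>\log2$, the bootstrap therefore treats the absence of these observations as less likely than it is. Table \ref{tab:lower} shows the effect at $c=1$.

\begin{table}[htbp]
\centering
\caption{Probability of disjoint intervals at the default size $M=n$.}\label{tab:lower}
\begin{tabular}{lcccc}
\toprule
$\alpha$ & $0.05$ & $0.01$ & $0.001$ & $0.0001$\\
\midrule
Allowed by \eqref{eq:criterion} & $0.0975$ & $0.0199$ & $0.0020$ & $0.00020$\\
Lower bound of Theorem \ref{thm:lower} & $0.1250$ & $0.0312$ & $0.0078$ & $0.00195$\\
\bottomrule
\end{tabular}
\end{table}

\section{Bagging with Smaller Resamples}\label{sec:main}

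\subsection{A Finite-Sample Guarantee}

The constant $\log2$ has a second meaning. A resample of size $cn$ contains about $(1-e^{-c})n$ distinct observations, which is less than $n/2$ exactly when $c<\log2$. Two independent random halves of the pooled data share about $n/2$ observations. Below the threshold, one resample can therefore serve as a bootstrap sample for both halves, and this forces their bagged posteriors to share mass.

Let $U_{n,M}$ be the number of distinct values among $M$ uniform draws from $[n]$. Independently, let $V_n$ be the size of the intersection of two independent uniform $n$-subsets of $[2n]$. The probability that the shared resample is unavailable is
$$
\delta_{n,M}:=\Pr(U_{n,M}>V_n).
$$
It does not depend on the model. Whenever $(1-1/n)^M\ge1/2$, it satisfies
\begin{equation}\label{eq:delta}
\delta_{n,M}\le\exp\left[-\frac{2n^2\{(1-1/n)^M-1/2\}^2}{n+M}\right].
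\end{equation}
Thus $\delta_{n,M}$ is exponentially small in $n$ if $M\le cn$ and $c<\log 2$. For example, $\delta_{n,M}\le e^{-n/75}$ if $M\le n/2$ and $n\ge25$.

\begin{theorem}\label{thm:finite}
For all $n$ and $M$, every exchangeable $Z$, every kernel $\Pi$ and all $\alpha,\alpha'\in(0,1)$,
\begin{enumerate}
\item[(i)] $p(\alpha,\alpha')\le 2(\alpha+\alpha')+8\delta_{n,M}$;
\item[(ii)] $p(\alpha,\alpha')\le 3(\alpha^2+\alpha'^2)+8\delta_{n,3M}$.
\end{enumerate}
In particular, \eqref{eq:criterion} holds if $\alpha,\alpha'\le1/4$ and $\delta_{n,3M}\le(\alpha+\alpha')/64$.
\end{theorem}

Part (i) gives the criterion up to a factor of about two for every $c<\log2$. Part (ii) gives the criterion itself, at all levels of $75\%$ or more, for $c<(\log2)/3$ and large $n$. As a concrete case, let $M\le n/6$ and $n\ge350$. Two $95\%$ intervals are then disjoint with probability at most $0.015+8e^{-n/75}<0.0975$, in every model.

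\subsection{The Cost in a Gaussian Model}

The model $\mathcal{N}(\theta,1)$ with a flat prior shows what a smaller resample costs. Let the data be i.i.d.\ with variance $\sigma^2\in(0,\infty)$, let $M=\lfloor cn\rfloor$, and put $z=\Phi^{-1}(1-\alpha/2)$. By the bootstrap central limit theorem \citep{bickel}, $I_\alpha(X)$ has endpoints
$$
\bar X\pm z\sqrt{(1+\sigma^2)/(cn)}+o_p(n^{-1/2}).
$$
Hence
$$
p(\alpha,\alpha)\longrightarrow 2\Phi\left(-z\sqrt{\frac{2(1+\sigma^2)}{c\sigma^2}}\right),
$$
which is at most $\alpha$ for every $c\le2$. The threshold $\log 2$ cannot be seen in this regular model. Relative to the default, intervals are longer by the factor $c^{-1/2}$. This is $1.22$ for $c=2/3$ and $2.45$ for $c=1/6$.

\subsection{The Sharp Threshold}

The next result shows that, below the threshold, no model has a worse exponent than the example of Theorem \ref{thm:lower}. It also shows that larger resamples retain a weaker guarantee.

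\begin{theorem}\label{thm:sharp}
(i) Let $0<c<\log2$ and $1<\gamma<(\log2)/c$. There is a constant $K=K(c,\gamma)$ such that, for all $n$, all $M\le cn$, every exchangeable $Z$, every kernel $\Pi$ and all $\alpha,\alpha'\in(0,1)$,
$$
p(\alpha,\alpha')\le K\big(\alpha^\gamma+\alpha'^\gamma+e^{-n/K}\big).
$$
(ii) If $c\ge\log2$, then $\Delta_c(\alpha)\le4\alpha^{1/(e^c-1)}$ for all $\alpha\in(0,1)$.
\end{theorem}

Theorems \ref{thm:lower} and \ref{thm:sharp} together answer the question of Section \ref{sec:intro}.

\begin{corollary}\label{cor:threshold}
\begin{enumerate}
\item[(i)] Let $0<c<\log2$. There are $\alpha_0>0$ and $K$, depending only on $c$, such that \eqref{eq:criterion} holds for every exchangeable $Z$ and every kernel whenever $M\le cn$, $\alpha,\alpha'\le\alpha_0$ and $n\ge K\log\{4K/(\alpha+\alpha')\}$. Moreover,
$$
\lim_{\alpha\to0}\frac{\log\Delta_c(\alpha)}{\log\alpha}=\frac{\log2}{c}.
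$$
\item[(ii)] If $c=\log2$, then $\alpha/2\le\Delta_c(\alpha)\le4\alpha$.
\item[(iii)] If $c>\log2$, then $\Delta_c(\alpha)/\alpha\to\infty$ as $\alpha\to0$.
\end{enumerate}
\end{corollary}

Above the threshold, multiplying the right side of \eqref{eq:criterion} by a constant does not restore its validity. At the default size, $\Delta_1(\alpha)$ lies between $(\alpha/2)^{0.70}$ and $4\alpha^{0.58}$.

\section{Examples Beyond Intervals}\label{sec:examples}

The same argument applies to parameter spaces that have no order. In this section, $\varepsilon(\alpha)$ denotes any one of
\begin{equation}\label{eq:eps}
\alpha+\delta_{n,M},\qquad 3\alpha^2+\delta_{n,3M},\qquad K\big(\alpha^\gamma+e^{-n/K}\big).
\end{equation}
The third choice is available when $M\le cn$, with $c$ and $\gamma$ as in Theorem \ref{thm:sharp}(i) and a suitable $K=K(c,\gamma)$.

\subsection{Model Selection}

When several wrong models fit about equally well, the posterior can put almost all its mass on one of them, and on another when the study is repeated \citep{yang}. \citet{hm23} show by an asymptotic analysis that bagging reduces this instability. The following bound holds in finite samples and does not depend on the number of models.

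Let $\Theta$ be a countable set of models and let $\alpha<1/2$. Say that $X$ \emph{selects} the model $k$ if $\Pi^*_X(\{k\})\ge1-\alpha$.

\begin{theorem}\label{thm:selection}
The probability that $X$ and $Y$ both select a model, and select different ones, is at most $4\varepsilon(\alpha)$.
\end{theorem}

For $\alpha=0.05$, $M\le n/6$ and $n\ge25$, the probability is at most $0.03+4e^{-n/75}$. Since $\Pi$ may be a point mass, the theorem also covers the bootstrap support of a phylogenetic tree \citep{felsenstein}, computed from $M$ resampled sites.

\subsection{Credible Balls and Bands}

Let $(\Theta,d)$ be a separable metric space. Suppose that we report a closed ball with center $m(X)$ and finite radius $r(X)$ whose $\Pi^*_X$-probability is at least $1-\alpha$. The center and radius may be any measurable functions of the data that do not depend on its order.

\begin{theorem}\label{thm:balls}
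(i) For every exchangeable $Z$ and every kernel,
$$
\Pr\big[d\{m(X),m(Y)\}>2\{r(X)+r(Y)\}\big]\le8\varepsilon(\alpha).
$$
(ii) The factor $2$ is optimal. For all $1\le M<n$ and $\eta>0$, there is an example with i.i.d.\ data, and with $\Theta$ a finite-dimensional space under the supremum norm, in which the balls have bagged probability one and
$$
\Pr\big[r(X)=r(Y)=1,\ d\{m(X),m(Y)\}=4\big]\ge1-\eta .
$$
\end{theorem}

In a normed space, part (i) bounds the probability that the two balls are disjoint after their radii are doubled. For example, if $M\le n/6$ and $n\ge410$, doubled $95\%$ credible bands in the supremum norm satisfy the overlap criterion in every nonparametric model. By part (ii), no smaller inflation works for all bands.

\section{Discussion}\label{sec:discussion}

Bagging makes posterior intervals reproducible without any regularity of the model, provided that a resample uses fewer than half of the distinct observations. The default resample uses about $63\%$ of them. This suffices in regular models but not in general.

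The results concern the ideal bagged posterior, and they transfer to an average over $B$ resamples. By Hoeffding's inequality, applied at the two endpoints, the Monte Carlo interval of level $1-\alpha$ contains $I_{\alpha+2\eta}(X)$ with probability at least $1-2e^{-2B\eta^2}$, for any $\eta>0$ with $\alpha+2\eta<1$.

There are three limitations. First, overlap is necessary for coverage but does not imply it, since both intervals may share a bias. Second, exchangeability excludes most time series and fixed-design regressions. Third, some quantitative questions remain. We have not decided whether \eqref{eq:criterion} holds for small $\alpha$ at exactly $c=\log2$. Above the threshold, we have only placed the exponent between $1/(e^c-1)$ and $(\log2)/c$. For $(\log2)/3\le c<\log2$, we have not computed the level $\alpha_0$.

\appendix
\section{Auxiliary Results and Proofs}\label{app}

\subsection{The Lower Bound}

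\begin{proof}[Proof of Theorem \ref{thm:lower}]
Write $X_{[k]}$, $Y_{[k]}$ and $Z_{[k]}$ for the $k$th largest values of $X$, $Y$ and $Z$.

\noindent\textbf{Step 1: the endpoints.} The posterior \eqref{eq:uniform} puts mass below $X_{[j]}$ only if the resample misses the $j$ largest observations. Hence
$$
\Pi^*_X(\theta<X_{[j]})\le(1-j/n)^M\longrightarrow e^{-cj}<\alpha/2,
$$
and $l_\alpha(X)\ge X_{[j]}$ for all large $n$. Every resample of $Y$ has maximum at most $Y_{[1]}$, so \eqref{eq:uniform} also gives $u_\alpha(Y)\le(2/\alpha)^{1/M}Y_{[1]}$.

\noindent\textbf{Step 2: separation.} Let $G_n$ be the event that the $j$ largest pooled values all belong to $X$. Then
$$
\Pr(G_n)=\prod_{i=0}^{j-1}\frac{n-i}{2n-i}\longrightarrow2^{-j}.
$$
On $G_n$ we have $X_{[j]}=Z_{[j]}$ and $Y_{[1]}\le Z_{[j+1]}$. The spacing $Z_{[j]}-Z_{[j+1]}$ is exponential with rate $j$, and $Z_{[1]}=O_p(\log n)$. Therefore
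$$
M\log\frac{Z_{[j]}}{Z_{[j+1]}}\ge M\,\frac{Z_{[j]}-Z_{[j+1]}}{Z_{[1]}}\longrightarrow\infty
$$
in probability. By Step 1, $\liminf_n\Pr\{u_\alpha(Y)<l_\alpha(X)\}\ge2^{-j}$. The event with $X$ and $Y$ interchanged is disjoint from this one and has the same probability, which proves the first inequality. The second follows from $j-1\le c^{-1}\log(2/\alpha)$.
\end{proof}

\subsection{Two Splits of the Pooled Data}

\subsubsection{Notation and a Shared Resample}

Let $\Omega$ be the family of $n$-subsets of $[2n]$, and let $\mu$ be the uniform probability on $\Omega$. For $z\in\mathcal{X}^{2n}$ and $S\in\Omega$, put
$$
Q_S:=\frac1{n^M}\sum_{i\in S^M}\Pi(\cdot\mid z_{i_1},\dots,z_{i_M}).
$$
The bagged posterior does not depend on the order of the data. By exchangeability, $(\Pi^*_X,\Pi^*_Y)$ therefore has the law of $(Q_S,Q_{S^c})$, where $z=Z$ and $S\sim\mu$ is independent of $Z$. The same holds for the reported intervals and balls. It suffices to prove each upper bound for a fixed $z$, with the split as the only randomness in the data. We do so from now on, and write $l_\alpha(S)$, $u_\alpha(S)$, $m(S)$ and $r(S)$ for the quantities computed from $(z_i)_{i\in S}$.

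For a set $D\subseteq[2n]$ and an integer $k\ge1$, a \emph{draw of length $k$ from $D$} is made as follows. Sample $I$ uniformly from $[n]^k$, independently of $D$. If $I$ has more than $|D|$ distinct entries, the draw \emph{fails}. Otherwise it \emph{succeeds}, and we map the distinct entries of $I$ into $D$ by a uniformly random injection, obtaining $J\in D^k$.

\begin{lemma}\label{lem:draw}
Fix $S\in\Omega$, and let $D$ be a random subset of $S$ whose law is invariant under permutations of $S$. Then a draw of length $k$ from $D$ satisfies $\Pr(\text{success},\,J=i)\le n^{-k}$ for every $i\in S^k$.
\end{lemma}

\begin{proof}
Condition on $I$ and $|D|$, which together determine success. On success, the invariance of $D$ makes the injection uniform among all injections into $S$. On failure, define $J$ by using a fresh uniform injection into $S$. With this extension, $J$ has the law of the image of $I$ under an independent uniform bijection $[n]\to S$. It is therefore uniform on $S^k$, and restricting to success can only lower probabilities.
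\end{proof}

After a successful draw of length $M$, we sample $\theta\sim\Pi(\cdot\mid z_{J_1},\dots,z_{J_M})$. Under the conditions of Lemma \ref{lem:draw}, every measurable $H\subseteq\Theta$ then satisfies
\begin{equation}\label{eq:dominate}
\Pr(\text{success},\,\theta\in H)\le Q_S(H).
\end{equation}

\begin{proof}[Proof of \eqref{eq:delta}]
Changing one of the $M$ draws changes $U_{n,M}$ by at most one. The bounded differences inequality \citep{mcdiarmid} gives $\E e^{s(U_{n,M}-\E U_{n,M})}\le e^{s^2M/8}$. The variable $V_n$ is hypergeometric with mean $n/2$, so $\E e^{-s(V_n-n/2)}\le e^{s^2n/8}$ \citep{hoeffding}. Finally, $n/2-\E U_{n,M}=n\{(1-1/n)^M-1/2\}$. The Chernoff bound for $U_{n,M}-V_n$ yields \eqref{eq:delta}. The numerical case uses $(1-1/n)^{n/2}\ge3/5$ for $n\ge25$.
\end{proof}

\subsubsection{An Inequality for Thinning}

The next lemma supplies the exact exponent. The passage from entropy contraction to an inequality of this type goes back to \citet{ahlswede}, and Step 4 is the duality argument of \citet{carlen}. We include the full proof.

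\begin{lemma}\label{lem:thin}
Let $0<\lambda<1/2$, $\beta:=-\log_2(1-\lambda)$ and $1<\gamma<1/\beta$. Let $\xi$ be uniform on $\{0,1\}^n$. Obtain $\zeta$ by keeping each one in $\xi$ independently with probability $2\lambda$ and setting all other coordinates to zero. There is $K_0=K_0(\lambda,\gamma)$ such that, for all $n$ and all $g:\{0,1\}^n\to[0,1]$,
$$
\Pr\big[\E\{g(\zeta)\mid\xi\}\ge1/3\big]\le K_0\{\E g(\zeta)\}^{\gamma}.
$$
\end{lemma}

\begin{proof}
Put $b:=1/\gamma\in(\beta,1)$. Let $d_q(x)$ be the relative entropy of $\mathrm{Bernoulli}(x)$ with respect to $\mathrm{Bernoulli}(q)$.

\noindent\textbf{Step 1: the contraction constant.} We show that
\begin{equation}\label{eq:sdpi}
d_\lambda(2\lambda x)\le\beta\,d_{1/2}(x),\qquad x\in[0,1].
\end{equation}
Let $\varphi(x):=\beta d_{1/2}(x)-d_\lambda(2\lambda x)$. Then $\varphi(0)=0$ by the choice of $\beta$, and $\varphi(1/2)=\varphi'(1/2)=0$. On $(0,1)$,
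$$
\varphi''(x)=\frac{\beta-2\lambda+2\lambda(1-\beta)x}{x(1-x)(1-2\lambda x)}.
$$
The numerator increases in $x$. At $x=1/2$ it equals $(1+\beta)2^{-\beta}-1$, which is nonnegative because $0<\beta<1$. Hence there is $x_0\in[0,1/2]$ such that $\varphi$ is concave on $[0,x_0]$ and convex on $[x_0,1]$. The double zero at $1/2$ gives $\varphi\ge0$ on $[x_0,1]$. Concavity, together with $\varphi(0)=0\le\varphi(x_0)$, gives $\varphi\ge0$ on $[0,x_0]$.

\noindent\textbf{Step 2: one coordinate.} We claim that there is $L\ge1$ with
\begin{equation}\label{eq:triangle}
d_\lambda(y)\le(b/\beta)\,d_\lambda(y')+L(y-y')^2,\qquad y,y'\in[0,1].
\end{equation}
Write $d_\lambda(y)=(y-\lambda)^2h(y)$, where $h$ is continuous and positive on $[0,1]$. Choose $\eta>0$ with $(1+\eta)^2=b/\beta$. Then choose $\eta_0>0$ such that $h(y)\le(1+\eta)h(y')$ whenever $|y-y'|\le\eta_0$. For such pairs, the inequality
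$$
(y-\lambda)^2\le(1+\eta)(y'-\lambda)^2+(1+1/\eta)(y-y')^2
$$
gives \eqref{eq:triangle} provided that $L\ge(1+1/\eta)\max h$. For the remaining pairs, $L\ge\eta_0^{-2}\max d_\lambda$ suffices.

Let $P$ be the law of $(\xi_1,\zeta_1)$, and let $R\ll P$ be a probability with $R(\xi_1=1)=x$ and $R(\zeta_1=1)=y$. Let $\tilde R$ have the same first marginal as $R$, and the same conditional law of $\zeta_1$ given $\xi_1$ as $P$. Then $\tilde R(\zeta_1=1)=2\lambda x$. By Pinsker's inequality and the chain rule,
$$
(y-2\lambda x)^2\le\KL(R\|\tilde R)=\KL(R\|P)-d_{1/2}(x).
$$
Apply \eqref{eq:triangle} with $y'=2\lambda x$, use \eqref{eq:sdpi}, and divide by $L$. With $s:=1-b/L\in(0,1)$ and $t:=1/L\in(0,1]$, the result is
\begin{equation}\label{eq:one}
s\,d_{1/2}(x)+t\,d_\lambda(y)\le\KL(R\|P).
\end{equation}

\noindent\textbf{Step 3: $n$ coordinates.} Now let $R\ll P^n$ be a law for $(\xi,\zeta)$. Apply \eqref{eq:one} to the conditional law of $(\xi_i,\zeta_i)$ given all earlier pairs, take expectations, and sum over $i$. By the chain rule, the right side sums to $\KL(R\|P^n)$. By convexity, the left side does not increase if $\xi_i$ is conditioned only on the earlier coordinates of $\xi$, and $\zeta_i$ only on those of $\zeta$. The chain rule for the two marginals then gives
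\begin{equation}\label{eq:many}
s\,\KL(R_\xi\|P^n_\xi)+t\,\KL(R_\zeta\|P^n_\zeta)\le\KL(R\|P^n).
\end{equation}

\noindent\textbf{Step 4: from entropy to probability.} Let $f:\{0,1\}^n\to[0,1]$, and suppose that $w:=\E f(\xi)g(\zeta)>0$. Let $R$ have density $f(\xi)g(\zeta)/w$ with respect to $P^n$. By \eqref{eq:many} and the variational formula for relative entropy,
\begin{align*}
\log w&=\E_R\log f+\E_R\log g-\KL(R\|P^n)\\
&\le s\big\{\E_R\log f^{1/s}-\KL(R_\xi\|P^n_\xi)\big\}+t\big\{\E_R\log g^{1/t}-\KL(R_\zeta\|P^n_\zeta)\big\}\\
&\le s\log\E f^{1/s}+t\log\E g^{1/t}.
\end{align*}
Since $f^{1/s}\le f$ and $g^{1/t}\le g$, we obtain $w\le(\E f)^s(\E g)^t$. This also holds if $w=0$.

Take $f$ to be the indicator of the event in the lemma, so that $w\ge\E f/3$. Then $\E f\le3^{1/(1-s)}(\E g)^{t/(1-s)}$, and $t/(1-s)=1/b=\gamma$.
\end{proof}

\subsubsection{The Basic Inequality}

\begin{proposition}\label{prop:basic}
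Let $\varepsilon$ be one of the three functions in \eqref{eq:eps}, and let $a,a'\in(0,1)$ and $\cA,\cB\subseteq\Omega$. Suppose that measurable sets $A(S),B(S)\subseteq\Theta$ satisfy
$$
Q_S\{A(S)\}\ge1-a\quad(S\in\cA),\qquad Q_S\{B(S)\}\ge1-a'\quad(S\in\cB).
$$
Then, for independent $S,S'\sim\mu$,
\begin{equation}\label{eq:basic}
\Pr\{S\in\cA,\ S'\in\cB,\ A(S)\cap B(S')=\emptyset\}\le\varepsilon(a)\mu(\cA)+\varepsilon(a')\mu(\cB).
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be the event in \eqref{eq:basic}. Given $S$, the law of $S\cap S'$ is invariant under permutations of $S$. The same holds with $S$ and $S'$ interchanged.

\noindent\textbf{Case 1: $\varepsilon(a)=a+\delta_{n,M}$.} Make a draw of length $M$ from $S\cap S'$ and sample $\theta$. Given $S$, the draw fails with probability $\delta_{n,M}$. On $G$, either it fails, or $\theta\notin A(S)$, or $\theta\notin B(S')$. Apply \eqref{eq:dominate} conditionally on $S$ for the second possibility, and conditionally on $S'$ for the third. This gives
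$$
\Pr(G)\le\delta_{n,M}\,\mu(\cA)+a\,\mu(\cA)+a'\mu(\cB).
$$

\noindent\textbf{Case 2: $\varepsilon(a)=3a^2+\delta_{n,3M}$.} Make a draw of length $3M$ from $S\cap S'$, and cut it into three blocks of length $M$. Sample $\theta_1,\theta_2,\theta_3$ independently from the three corresponding posteriors. By Lemma \ref{lem:draw}, given $S$, their joint law restricted to success is bounded above by $Q_S^{\otimes3}$. For $S\in\cA$, the probability of success with at least two of the three points outside $A(S)$ is thus at most $3a^2$. The same argument applies to $S'$ and $B(S')$.

On $G$ and success, each point lies outside $A(S)$ or outside $B(S')$, so two of them lie outside the same set. Hence
$$
\Pr(G)\le(\delta_{n,3M}+3a^2)\mu(\cA)+3a'^2\mu(\cB).
$$

\noindent\textbf{Case 3: $\varepsilon(a)=K(a^\gamma+e^{-n/K})$.} Since $c/\log2<1/\gamma<1$, we can choose $\lambda$ with
$$
1-e^{-c}<\lambda<1/2,\qquad -\log_2(1-\lambda)<1/\gamma .
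$$
Form $D$ by keeping each element of $S\cap S'$ independently with probability $2\lambda$. Make a draw of length $M$ from $D$ and sample $\theta$.

The probability $\delta$ of failure given $S$ does not depend on $S$. We have $\E|D|=\lambda n$ and $\E U_{n,M}\le(1-e^{-c})n+O(1)$. The concentration bounds used for \eqref{eq:delta}, together with Hoeffding's inequality for the thinning, therefore give $\delta\le K_1e^{-n/K_1}$ for some $K_1=K_1(c,\lambda)$.

For a pair $(S,S')$ in $G$, the three numbers
\begin{gather*}
q_0:=\Pr(\text{failure}\mid S,S'),\qquad q_1:=\Pr\{\text{success},\,\theta\notin A(S)\mid S,S'\},\\
q_2:=\Pr\{\text{success},\,\theta\notin B(S')\mid S,S'\}
\end{gather*}
sum to at least one, so one of them is at least $1/3$. By Markov's inequality, $\Pr(q_0\ge1/3\mid S)\le3\delta$.

Fix $S\in\cA$, and identify its subsets with $\{0,1\}^n$. Put $g(D):=\Pr\{\text{success},\,\theta\notin A(S)\mid D\}$. In the notation of Lemma \ref{lem:thin}, $q_1$ is the value of $\E\{g(\zeta)\mid\xi\}$ at $\xi=S\cap S'$. The law of $\zeta$ is permutation invariant, so \eqref{eq:dominate} gives $\E g(\zeta)\le a$. Moreover, for each $T\subseteq S$,
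$$
\Pr(S\cap S'=T\mid S)=\binom{n}{n-|T|}\Big/\binom{2n}{n}\le2\cdot2^{-n},
$$
because $\binom nk\le2^n/\sqrt n$ and $\binom{2n}n\ge4^n/(2\sqrt n)$. Lemma \ref{lem:thin} now yields $\Pr(q_1\ge1/3\mid S)\le2K_0a^\gamma$. In the same way, $\Pr(q_2\ge1/3\mid S')\le2K_0a'^\gamma$ for $S'\in\cB$. Thus
$$
\Pr(G)\le(3\delta+2K_0a^\gamma)\mu(\cA)+2K_0a'^\gamma\mu(\cB),
$$
which implies \eqref{eq:basic} with $K=\max(2K_0,3K_1)$.
\end{proof}

\subsection{Intervals}

\subsubsection{Reduction to a Fixed Half-Line}

\begin{lemma}\label{lem:interval}
Suppose that $v\ge0$ satisfies, for every measurable $H\subseteq\mathbb{R}$,
\begin{equation}\label{eq:min}
\min\big[\mu\{S:Q_S(H)\ge1-\alpha/2\},\ \mu\{S:Q_S(H)\le\alpha'/2\}\big]\le v.
\end{equation}
Then $\mu\{S:I_\alpha(S)\cap I_{\alpha'}(S^c)=\emptyset\}\le4v$.
\end{lemma}

\begin{proof}
We may assume that $v<1$. Let $t$ be the smallest of the finitely many values of $u_\alpha$ for which $\mu(u_\alpha\le t)>v$. Then $\mu(u_\alpha<t)\le v$.

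Take $H=(-\infty,t]$. If $u_\alpha(S)\le t$, then $Q_S(H)\ge1-\alpha/2$, so the first term in \eqref{eq:min} exceeds $v$. The second term is therefore at most $v$. Since $l_{\alpha'}(S)>t$ implies $Q_S(H)\le\alpha'/2$, we get $\mu(l_{\alpha'}>t)\le v$.

If $u_\alpha(S)<l_{\alpha'}(S^c)$, then $u_\alpha(S)<t$ or $l_{\alpha'}(S^c)>t$. Both $S$ and $S^c$ have law $\mu$, so this has probability at most $2v$. Reflecting the real line gives the same bound for the event $l_\alpha(S)>u_{\alpha'}(S^c)$.
\end{proof}

\subsubsection{Proofs of Theorems \ref{thm:finite} and \ref{thm:sharp}}

\begin{proof}[Proof of Theorem \ref{thm:finite} and Theorem \ref{thm:sharp}(i)]
Let $\cA$ and $\cB$ be the two families in \eqref{eq:min}. Apply Proposition \ref{prop:basic} with $A(S)=H$ and $B(S)=H^c$. These sets are always disjoint, so
$$
\mu(\cA)\mu(\cB)\le\{\varepsilon(\alpha/2)+\varepsilon(\alpha'/2)\}\max\{\mu(\cA),\mu(\cB)\}.
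$$
Hence \eqref{eq:min} holds with $v=\varepsilon(\alpha/2)+\varepsilon(\alpha'/2)$, and Lemma \ref{lem:interval} gives
$$
p(\alpha,\alpha')\le4\{\varepsilon(\alpha/2)+\varepsilon(\alpha'/2)\}.
$$
The three choices in \eqref{eq:eps} give the three stated bounds, after enlarging $K$ in the last.

For the final claim of Theorem \ref{thm:finite}, note that $\alpha,\alpha'\le1/4$ implies
$$
3(\alpha^2+\alpha'^2)+\alpha\alpha'\le\tfrac72(\alpha^2+\alpha'^2)\le\tfrac78(\alpha+\alpha').
$$
Adding $8\delta_{n,3M}\le(\alpha+\alpha')/8$ gives \eqref{eq:criterion}.
\end{proof}

Above the threshold, independent halves share too few observations, so we use correlated halves. We need the reverse hypercontractive inequality of \citet{borell}, in the two-function form given by \citet{mossel}. Let $\xi$ and $\xi'$ each be uniform on $\{0,1\}^N$, with independent coordinate pairs of correlation $\rho\in(0,1)$. Then, for all nonnegative $F$ and $F'$,
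\begin{equation}\label{eq:borell}
\E F(\xi)F'(\xi')\ge\big(\E F^{1-\rho}\big)^{1/(1-\rho)}\big(\E F'^{\,1-\rho}\big)^{1/(1-\rho)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(ii)]
\noindent\textbf{Step 1: correlated halves.} Fix $\rho\in(1-2e^{-c},1)$, which is positive because $c\ge\log2$. Take $\xi,\xi'$ as above with $N=2n$, and regard them as subsets of $[2n]$. Obtain $S$ from $\xi$ by adding or deleting uniformly chosen elements until the size is $n$. Obtain $S'$ from $\xi'$ in the same way, with independent choices.

The law of $(S,S')$ is invariant under permutations of $[2n]$. Thus both sets have law $\mu$, and Lemma \ref{lem:draw} applies to $D=S\cap S'$ conditionally on either one. The adjustments change $O_p(\sqrt n)$ elements, so in probability
$$
|S\cap S'|/n\longrightarrow(1+\rho)/2>1-e^{-c},\qquad U_{n,M}/n\longrightarrow1-e^{-c}.
$$
A draw of length $M$ from $S\cap S'$ therefore fails with probability $\delta_n\to0$. By invariance, this is also its failure probability given $S$.

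\noindent\textbf{Step 2: verification of \eqref{eq:min}.} Take $\alpha'=\alpha$, and let $w$ be the minimum in \eqref{eq:min}. Discard members of the larger family so that the two families $\cA$ and $\cB$ both have measure $w$. A draw either fails, or gives $\theta\notin H$, or gives $\theta\in H$. By \eqref{eq:dominate},
$$
\Pr(S\in\cA,\ S'\in\cB)\le(\delta_n+\alpha/2+\alpha/2)\,w .
$$
For a lower bound, apply \eqref{eq:borell} to $F(\xi)=\Pr(S\in\cA\mid\xi)$ and $F'(\xi')=\Pr(S'\in\cB\mid\xi')$. These functions take values in $[0,1]$ and have mean $w$. Since $x^{1-\rho}\ge x$ on $[0,1]$, the same probability is at least $w^{2/(1-\rho)}$. It follows that
$$
w\le(\alpha+\delta_n)^{(1-\rho)/(1+\rho)}.
$$
This bound does not depend on $z$, $\Pi$ or $H$. Lemma \ref{lem:interval} gives $\Delta_c(\alpha)\le4\alpha^{(1-\rho)/(1+\rho)}$. As $\rho\downarrow1-2e^{-c}$, the exponent tends to $1/(e^c-1)$.
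\end{proof}

\subsubsection{Proof of Corollary \ref{cor:threshold}}

\begin{proof}
For (i), fix $\gamma\in(1,(\log2)/c)$ and take $K$ from Theorem \ref{thm:sharp}(i). Choose $\alpha_0\in(0,1)$ with $K\alpha_0^{\gamma-1}\le1/4$. Under the stated conditions, both $K(\alpha^\gamma+\alpha'^\gamma)$ and $Ke^{-n/K}$ are at most $(\alpha+\alpha')/4$. Hence
$$
p(\alpha,\alpha')\le(\alpha+\alpha')/2\le\alpha+\alpha'-\alpha\alpha'.
$$
Theorems \ref{thm:lower} and \ref{thm:sharp}(i) also give
$$
(\alpha/2)^{(\log2)/c}\le\Delta_c(\alpha)\le2K(c,\gamma)\,\alpha^\gamma
$$
for every such $\gamma$, which proves the limit. Part (ii) follows from Theorems \ref{thm:lower} and \ref{thm:sharp}(ii) at $c=\log2$. Part (iii) follows from Theorem \ref{thm:lower}, since $(\log2)/c<1$.
\end{proof}

\subsection{Model Selection and Balls}

Both proofs use the following consequence of Proposition \ref{prop:basic}. Let $\cE\subseteq\Omega$ be closed under $S\mapsto S^c$, and let $Q_S\{A(S)\}\ge1-\alpha$ for $S\in\cE$. Suppose that, for all $S,S'\in\cE$, at least $k$ of the four pairs
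$$
(T,T')\in\{S,S^c\}\times\{S',S'^c\}
$$
satisfy $A(T)\cap A(T')=\emptyset$. For independent $S,S'\sim\mu$, the four pairs have the same law. Thus \eqref{eq:basic}, with $\cA=\cB=\cE$ and $B=A$, gives $k\mu(\cE)^2/4\le2\varepsilon(\alpha)\mu(\cE)$. Equivalently,
\begin{equation}\label{eq:four}
\mu(\cE)\le8\varepsilon(\alpha)/k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
Let $\cE$ consist of the $S$ for which $S$ and $S^c$ select different models, and let $A(S)$ contain only the model selected by $S$. For $S,S'\in\cE$, each of $A(S)$ and $A(S^c)$ equals at most one of the two distinct singletons $A(S')$ and $A(S'^c)$. Hence \eqref{eq:four} holds with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
(i) Let $A(S)$ be the reported ball, and put
$$
\cE:=\big\{S:d\{m(S),m(S^c)\}>2\{r(S)+r(S^c)\}\big\}.
$$
Take $S,S'\in\cE$. After relabeling, we may assume that $r(S)$ is the smallest of the four radii. If $A(S)$ met both $A(S')$ and $A(S'^c)$, the triangle inequality would give
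$$
d\{m(S'),m(S'^c)\}\le r(S')+2r(S)+r(S'^c)\le2\{r(S')+r(S'^c)\}.
$$
This contradicts $S'\in\cE$. Hence \eqref{eq:four} holds with $k=1$.

(ii) Let the observations be uniform on $[N]$, where $N\ge2n$. Form a bipartite graph with the $n$-subsets of $[N]$ on one side and the nonempty subsets of size at most $M$ on the other, joined by inclusion. Two disjoint $n$-subsets have no common neighbor. Any two $n$-subsets are joined by a path of length at most four, through a singleton of each and an $n$-subset containing both singletons. The graph is therefore connected, and disjoint $n$-subsets are at distance exactly four.

Map each vertex to its vector of distances to all vertices. This is an isometric embedding into a finite-dimensional space with the supremum norm, which we take as $\Theta$. Let $\Pi$ be the point mass at the set of values in the resample. If the entries of $X$ are distinct, report the ball of radius one centered at their set. Otherwise report a fixed ball containing the whole graph. In both cases the ball has bagged probability one.

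With probability at least $1-2n^2/N$, all $2n$ observations are distinct. Both radii then equal one and the centers are at distance four. Taking $N\ge2n^2/\eta$ completes the proof.
\end{proof}

\end{document}
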